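\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Sasakian--Einstein manifolds with prescribed torsion]
{Sasakian--Einstein metrics \\
on highly connected manifolds \\
with prescribed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A closed manifold of dimension $2n+1$ is {\it highly connected} if it is
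$(n-1)$-connected. Its homology is then determined by the single group
$H_n$. Links of weighted homogeneous complete intersection singularities
are of this kind, and a K\"ahler--Einstein metric on the underlying Fano
orbifold makes the link Sasakian--Einstein. Johnson and Koll\'ar
\cite{jk} found many such metrics on log del Pezzo surfaces. Later the
same circle of ideas gave Einstein metrics on homotopy spheres
\cite{bgk, lst}.

Which groups $H_n$ occur for Sasakian--Einstein manifolds? (See \cite{bg}
for a survey of examples.) In dimension 5 the answer is very
restrictive. By \cite{kol}, the torsion of $H_2$ is one of
$$
(\Z/m)^2,\ (\Z/5)^4,\ (\Z/4)^4,\ (\Z/3)^4,\ (\Z/3)^6,\ (\Z/3)^8,\
(\Z/2)^{2k}.
$$
Metrics that merely have positive Ricci curvature are far more flexible
\cite{cw}.

We show that in high dimensions $\equiv 3 \bmod 4$ no such list exists:
every finite abelian group is the torsion of a highly connected
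Sasakian--Einstein manifold. The proof has two parts. One is the
construction of complete intersections whose isolated quotient
singularities have orders running through any given chain of divisors.
The other is an existence criterion for K\"ahler--Einstein metrics which
works in any codimension. Earlier criteria in weighted projective spaces
concern hypersurfaces \cite{jk, st, cfst} or threefolds \cite{morita},
and they do not apply to our examples.

\begin{defn}\label{wci.defn}
Let $S=\C[x_0,\dots,x_{n+c}]$ be graded by positive integers
$a_i=\deg x_i$, with $a_0$ the smallest. Let $f_1,\dots,f_c$ be a
homogeneous regular sequence of degrees $d_1,\dots,d_c$, where $c\geq 1$
and $n\geq 2$. Set
$$
R=S/(f_1,\dots,f_c)\qtq{and}
X=\operatorname{Proj}R\subset \PP=\PP(a_0,\dots,a_{n+c}).
$$
We always assume that $X$ is {\it quasi smooth}, meaning that $\spec R$ is
smooth away from the origin, and {\it well formed}, meaning that $\C^*$
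acts freely in codimension 1 on $\spec S$ and on $\spec R$. Then
$-K_X=\OO_X(I)$, where $I=\sum a_i-\sum d_j$ is the {\it index}.

The {\it link} $L$ is the intersection of $\spec R$ with the unit sphere.
It has dimension $2n+1$ and it is highly connected \cite{hamm}.
\end{defn}

\begin{defn}\label{delta.defn}
Let $Y$ be a projective klt variety and $H$ an ample $\Q$-divisor. For a
valuation $v$ on $Y$ let $A_Y(v)$ be its log discrepancy and $S_H(v)$ the
expected vanishing order of $H$ along $v$. The {\it stability threshold}
is $\delta(Y,H)=\inf_v A_Y(v)/S_H(v)$; see \cite{bj}.
\end{defn}

We rely on the following known results.

\begin{thm}\label{known.thm}
Let $Y$ be a klt Fano variety.
\begin{enumerate}
\item If $\delta(Y,-K_Y)>1$ then $Y$ has a K\"ahler--Einstein metric
\cite{lxz}. It is a smooth orbifold metric at quotient singularities
\cite{lt}. For $Y=X$ as in (\ref{wci.defn}), the link is then
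Sasakian--Einstein \cite{bg}.
\item If $\delta(Y,-K_Y)\leq 1$ then the infimum is attained by a divisor
over $Y$ \cite{lxz}. This divisor induces a test configuration whose
central fiber $Y_0$ is a klt Fano variety with
$\delta(Y_0,-K_{Y_0})\geq\delta(Y,-K_Y)$ \cite{blz, bx, lwx}.\qed
\end{enumerate}
\end{thm}

Here is our main theorem.

\begin{thm}\label{main.thm}
Let $G\neq 0$ be a finite abelian group of exponent $m$ whose minimal
number of generators is $r$. For every odd $n\geq r(r+1)m^3$ there is a
highly connected Sasakian--Einstein manifold $L$ of dimension $2n+1$ such
that the torsion subgroup of $H_n(L,\Z)$ is isomorphic to $G$.

One can take $L$ to be the link of a quasi smooth Fano complete
intersection with isolated singularities. The table shows some
anticanonically embedded examples with smaller $n$. In each of them
there are $n-1$ further coordinates of weight 1.
$$
\begin{array}{cccc}
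G & \mbox{weights} & \mbox{degrees} & n\\
&&&\\
\Z/2 & 4,10,15 & 30 & 3\\
\Z/2\oplus\Z/2 & 4,6,15 & 30 & 7\\
\Z/3 & 9,12,16 & 48 & 13\\
\Z/4\oplus\Z/2 & 16,20,50,65 & 100,130 & 81\\
\Z/8\oplus\Z/4\oplus\Z/2 & 64,72,324,450,513 & 648,900,1026 & 1153
\end{array}
$$
\end{thm}

\begin{rem}
Some parity condition is necessary. For even $n$ the linking form on the
torsion of $H_n$ is skew symmetric, so $\Z/3$, for instance, can not
occur.

The theorem falls short of a classification. We do not prescribe the rank
of $H_n$, we do not treat even $n$, and we do not know whether all groups
occur in one fixed dimension.
\end{rem}

The metrics come from the following criterion.

\begin{thm}\label{KE.thm}
Let $X$ be as in (\ref{wci.defn}) and assume that
$$
0<(c+1)I\leq (n+1)a_0.
$$
Assume also that there is a number $b\geq 1$ such that
\begin{enumerate}
\item the coordinates of weight $\leq b$ have no common zero on $X$, and
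\item each $\partial f_j/\partial x_i$ either lies in
$(x_0,\dots,x_{n+c})^2$ or has degree $>b$.
\end{enumerate}
Then $\delta(X,-K_X)>1$. Thus $X$ has a K\"ahler--Einstein metric.
\end{thm}

To prove this we degenerate the ambient affine space together with $X$.
The translations of the affine space become locally nilpotent vector
fields on the limit, and we use them to improve a destabilizing valuation
that was supposed to be optimal. The inequality on $I$ is essential for
the method. In particular, we do not settle the conjecture that all smooth
Fano complete intersections are K\"ahler--Einstein (cf.\ \cite{cdg}).

\begin{say}[How to compute with valuations on a cone?]{\ }\label{val.say}

Let $B=\bigoplus_{k\geq 0}B_k$ be a finitely generated graded domain of
dimension $N$, with $B_0=\C$ and $B_k\neq 0$ for $k\gg 0$. All our
valuations on its quotient field are quasi monomial, but they may take
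negative values on $B$. We call $u$ {\it homogeneous} if
$u(\sum p_k)=\min u(p_k)$ for $p_k\in B_k$. A real grading $\eta$ of $B$
defines a valuation, the lowest weight, which we also denote by $\eta$.
The degree is an example.

{\it Averages.} Let $W_k(u)$ be the maximum of $\sum u(p_i)$ over all
bases $\{p_i\}$ of $B_k$. It is attained by any basis adapted to the
filtration given by $u$. Put
$$
\sigma(u)=N\cdot\lim_{k\to\infty}\frac{W_k(u)}{k\dim B_k}.
$$
The limit exists \cite{bc}. If $u\geq 0$ on $B$ then
$\sigma(u)=N\int_0^\infty V_u(s)\,ds$, where $V_u(s)$ is the limit of
$\dim\{p\in B_k: u(p)\geq sk\}/\dim B_k$.

Let $t\in B_d$ be such that $B/(t)$ is again a ring of the above type.
Let $\bar u$ be a valuation on $B/(t)$ with $\bar u(p \bmod t)\geq u(p)$
for all $p$. Then
$W_k(u)\leq W_{k-d}(u)+u(t)\dim B_{k-d}+W_k(\bar u)$. Summing these gives
$$
\sigma(u)\leq \sigma(\bar u)+u(t)/d.
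\eqno{(\ref{val.say}.1)}
$$

{\it Log discrepancies.} Choose a transcendence basis $z_1,\dots,z_N$ of
the quotient field whose $u$-initial forms are algebraically independent.
Extend $u$ to rational differential forms by
$u(\sum\phi_J\dlog z_J)=\min u(\phi_J)$. Then $u(\dlog p)\geq 0$ for every
rational function $p\neq 0$, and so the definition does not depend on the
$z_i$ (cf.\ \cite{temkin}). If $B$ is normal and Gorenstein, and $\Omega$
is a homogeneous generator of its canonical module, we set
$A(u)=u(\Omega)$. For $u\geq 0$ this is the usual log discrepancy. We use
two consequences of the definition.

First, let $\eta$ be a real grading for which $u$ and $\Omega$ are
homogeneous. Then $u+s\eta$, defined on $\eta$-homogeneous elements by
addition, is a valuation. Taking the $z_i$ to be $\eta$-homogeneous we see
that
$$
A(u+s\eta)=A(u)+sA(\eta),
\eqno{(\ref{val.say}.2)}
$$
and that $A(\eta)$ is the $\eta$-weight of $\Omega$. The average $\sigma$
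is additive in the same way when $u$ is homogeneous for the bigrading
$(\deg,\eta)$.

Second, let $\psi$ embed the quotient field into a bigger function field,
and let $u'=\tilde u\circ\psi$ for a valuation $\tilde u$. Since
$\tilde u(\dlog\psi(z_i))\geq 0$, we get
$$
A(u')\leq \tilde u(\psi(\Omega)).
\eqno{(\ref{val.say}.3)}
$$
\end{say}

The next operation spreads a valuation along the orbits of an additive
group. It can be viewed as an analog of Steiner symmetrization.

\begin{prop}\label{spread.prop}
Let $B$ be normal and Gorenstein, $\Gamma\subset\spec B$ a
$\C^*$-invariant prime divisor and $u=\ord_\Gamma$. Let $\theta\neq 0$ be
a homogeneous derivation of $B$ of degree $-a<0$ which kills a nonzero
function vanishing on $\Gamma$. Let $\ell$ be the order of vanishing of
$\theta$ along $\Gamma$, and let $s>\ell$ be an integer. Then
$$
u'(p)=\min_{j\geq 0}\bigl(u(\theta^jp)-js\bigr)
$$
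is a homogeneous valuation, and
$$
A(u')\leq 1-(s-\ell),\qquad \sigma(u')\geq\sigma(u)-(s-\ell)\tau
$$
for some $\tau\leq 1/a$. If $\ell>0$ then moreover $\tau<\sigma(u)$.
\end{prop}

Proof. Let $\pi$ be a local equation of $\Gamma$. The vector field
$\pi^{-\ell}\theta$ kills $(\mbox{unit})\cdot\pi^e$ for some $e>0$, so it
is tangent to $\Gamma$. Therefore
$$
u(\theta p)\geq u(p)+\ell\qtq{and} u(\iota_\theta\Omega)=1+\ell.
$$
Since it lowers the degree, $\theta$ is locally nilpotent. Consider
$\psi=\exp(T\theta):B\to B[T]$ and the valuation
$\tilde u(\sum p_jT^j)=\min(u(p_j)-js)$. Then $u'=\tilde u\circ\psi$ is a
valuation, and it is clearly homogeneous. The units of $B[T]$ are
constants, so the flow of $\theta$ preserves $\Omega$. Thus
$$
\psi(\Omega)=\Omega+T\dlog T\wedge\iota_\theta\Omega,
$$
and (\ref{val.say}.3) gives $A(u')\leq 1+\ell-s$.

Let $\nu(p)$ be the largest $j$ with $\theta^jp\neq 0$. Then
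$u'(p)\geq u(p)-(s-\ell)\nu(p)$. Sum this over a basis of $B_k$ which is
adapted both to $u$ and to the kernels of the powers of $\theta$. We get
the inequality for $\sigma(u')$ with
$$
\tau=N\cdot\limsup_k\frac1{k\dim B_k}\sum_{j\geq 1}\dim\theta^j(B_k).
$$
From $\theta^j(B_k)\subset B_{k-ja}$ we obtain
$\tau\leq N\int_0^{1/a}(1-a\xi)^{N-1}d\xi=1/a$. If $\ell>0$ then the
elements of $\theta^j(B_k)$ also vanish to order $\geq j$ along $\Gamma$.
As $V_u$ is nonincreasing and positive near 0, this gives
$$
\tau\leq N\int_0^{1/a}(1-a\xi)^{N-1}V_u(\xi)\,d\xi<\sigma(u).\qed
$$

From now on until the end of (\ref{KE.pf}) we take $X$ as in
(\ref{KE.thm}) and assume, to the contrary, that $\delta(X,-K_X)\leq 1$.

\begin{say}[The optimal degeneration of $X$]{\ }\label{opt.say}

Set $\delta=\delta(X,\OO_X(1))$ and $\rho=\delta/(n+1)$. By our
assumptions
$$
\delta\leq I\qtq{and} \rho\leq a_0/(c+1).
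\eqno{(\ref{opt.say}.1)}
$$
Take a divisor over $X$ as in (\ref{known.thm}.2). The order of vanishing
of the $\Q$-Cartier divisors $(p=0)$ along it defines a homogeneous
valuation $v\geq 0$ on $R$, which we scale to have integer values. Write
$\alpha=A(v)$. Then
$$
\alpha=\rho\,\sigma(v).
\eqno{(\ref{opt.say}.2)}
$$

Put $\bar R=\gr_vR$. Let $\mathcal X$ be the test configuration given by
$v$, and $X_0$ its central fiber. The class $\OO_X(1)$ extends to a Weil
divisor $\mathcal H$ with $I\mathcal H\sim -K_{\mathcal X}$, and
$\bigoplus_kH^0(\mathcal X,k\mathcal H)$ is the Rees algebra of $v$. The
sheaves $\OO(k\mathcal H)$ are Cohen--Macaulay \cite[5.25]{km}, and for
$k\geq 0$ they have no higher cohomology by Kawamata--Viehweg vanishing.
Hence
$$
\bar R=\textstyle\bigoplus_kH^0(X_0,kH_0),\qtq{where}
H_0=\mathcal H|_{X_0},\quad IH_0\sim -K_{X_0}.
$$
So $\bar R$ is finitely generated, klt and Gorenstein, and the generator
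of its canonical module has degree $I$. Let $\eta$ be the grading of
$\bar R$ by the values of $v$. It has the same invariants as $v$, that is,
$A(\eta)=\alpha$ and $\sigma(\eta)=\sigma(v)$.

Every homogeneous valuation $u\geq 0$ on $\bar R$ can be written as
$u_0+s\cdot\deg$, where $s\geq 0$ and $u_0$ comes from a valuation on
$X_0$. We have $A(u_0)\geq\rho\,\sigma(u_0)$ by (\ref{known.thm}.2), and
$A(\deg)-\rho\,\sigma(\deg)=I-\delta\geq 0$. Therefore
$$
A(u)\geq\rho\,\sigma(u).
\eqno{(\ref{opt.say}.3)}
$$

Let $Z\subset\spec R$ be the center of $v$. It is a positive dimensional
cone, and $\C[Z]$ is the part of $\bar R$ of $\eta$-weight 0. If $\xi$ is
a vector field on $\spec R$ which is regular at the generic point of $Z$,
then
$$
v(\xi p)\geq v(p)-\alpha.
\eqno{(\ref{opt.say}.4)}
$$
Indeed, take \'etale coordinates $y_i$ at that point. The matrix
expressing the $dy_i$ in a basis $\dlog z_j$ has entries of value
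$\geq 0$ and determinant of value $\alpha$. By Cramer's rule,
$\dlog p=\sum\phi_i\,dy_i$ with $v(\phi_i)\geq-\alpha$.
\end{say}

\begin{say}[Degenerating the ambient space]{\ }\label{amb.say}

Choose a $c\times c$ minor $\Delta$ of $(\partial f_j/\partial x_i)$ with
$v(\Delta)=0$. The $f_j$ and the remaining $n+1$ variables are \'etale
coordinates on $(\Delta\neq 0)$. Taylor expansion in the $f_j$ gives an
embedding
$$
S\hookrightarrow R[\Delta^{-1}][[t_1,\dots,t_c]],\qquad
P\mapsto\textstyle\sum_\mu P_\mu t^\mu,\qquad f_j\mapsto t_j.
$$
For $\lambda>0$ set $w_\lambda(P)=\min_\mu(v(P_\mu)+\lambda|\mu|)$. This
is a homogeneous valuation on $S$ which comes from a valuation on $\PP$.
In the completion at the generic point of $Z$ it is the monomial extension
of $v$, hence
$$
A(w_\lambda)=\alpha+c\lambda.
\eqno{(\ref{amb.say}.1)}
$$
Its graded ring is a subring
$$
B=\gr_{w_\lambda}S\subset\bar R[\Delta^{-1}][t_1,\dots,t_c].
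$$
We give $t_j$ degree $d_j$ and $\eta$-weight $\lambda$.

Call $\lambda$ {\it admissible} if every homogeneous $p\in R$ has a
homogeneous lift $P\in S$ with $w_\lambda(P)=v(p)$. It is enough to check
this for finitely many $p_i$ whose initial forms generate $\bar R$. So
all large $\lambda$ are admissible, and admissibility is preserved when
$\lambda$ increases. For a fixed $p$, the lifts in question form an affine
subspace of a finite dimensional space, and these subspaces shrink as
$\lambda$ decreases. Thus a positive decreasing limit of admissible values
is admissible.

Let $\lambda$ be admissible. Take a homogeneous basis of $R$ adapted to
$v$, and lift it to elements $P_\gamma\in S$ as above. The products
$P_\gamma f^\mu$ form a basis of $S$. Their initial forms
$\ini(P_\gamma)t^\mu$ are linearly independent, as one sees from their
lowest order terms in $t$. Hence
$$
B\mbox{ is free over }\C[t],\qquad B/(t)=\bar R,\qquad
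\sigma(w_\lambda)=\sigma(v)+\textstyle\sum_j\lambda/d_j.
\eqno{(\ref{amb.say}.2)}
$$

Write $\partial_j=\partial/\partial t_j$. We claim that
$$
\begin{array}{l}
\mbox{if every $\partial_j$ preserves $B$,}\\
\mbox{then some $\lambda'<\lambda$ is admissible.}
\end{array}
\eqno{(\ref{amb.say}.3)}
$$
Indeed, in this case the operator $\sum_\mu(-t)^\mu\partial^\mu/\mu!$,
which sets $t=0$, preserves $B$. So $\bar R\subset B$, and there are
homogeneous $P_i\in S$ whose initial forms do not involve $t$ and generate
$\bar R$. This says that
$v(P_{i,\mu})+\lambda|\mu|>v(P_{i,0})$ for $\mu\neq 0$. Only finitely many
$\mu$ matter here, so the inequalities survive a small decrease of
$\lambda$.
\end{say}

The inequality (\ref{opt.say}.3) passes from $\bar R$ to $B$ by inversion
of adjunction, much as in \cite{az}.

\begin{prop}\label{adj.prop}
Let $\lambda$ be admissible. Then $B$ is klt and Gorenstein. Let $u$ be a
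valuation on $B$, homogeneous for $(\deg,\eta)$, which is nonnegative on
$\C[Z]$ and on $t_1,\dots,t_c$. Then $A(u)\geq\rho\,\sigma(u)$.
\end{prop}

Proof. Set $B^{(j)}=B/(t_{j+1},\dots,t_c)$, so that $B^{(0)}=\bar R$ and
$B^{(c)}=B$. By (\ref{amb.say}.2), $\spec B^{(j-1)}$ is a Cartier divisor
through the vertex of $\spec B^{(j)}$. By induction and \cite[5.50]{km},
all the $B^{(j)}$ are normal, klt and Gorenstein. For a homogeneous
valuation $u$ on $B^{(j)}$ put
$$
\beta_j(u)=A(u)-\sum_{i\leq j}\Bigl(1-\frac{\rho}{d_i}\Bigr)u(t_i)
-\rho\,\sigma(u).
$$
Note that $\rho<d_i$ by (\ref{opt.say}.1). We first show that
$\beta_j(u)\geq 0$ whenever $u\geq 0$. For $j=0$ this is
(\ref{opt.say}.3).

Let $j>0$. Adding $\epsilon\cdot\deg$ and letting $\epsilon\to 0$, we may
assume that $u$ is centered at the vertex. Let
$\mathfrak a_k\subset B^{(j-1)}$ be the image of the ideal $(u\geq k)$.
By inversion of adjunction, the log canonical threshold of the graded
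sequence $\mathfrak a_\bullet$ is at most $A(u)-u(t_j)$. This threshold is
computed by a quasi monomial valuation $\bar u$ \cite{xu}. After scaling,
$$
\bar u(\mathfrak a_k)\geq k\mbox{ for all $k$}\qtq{and}
A(\bar u)\leq A(u)-u(t_j).
$$
We may replace $\bar u$ by the homogeneous valuation which agrees with it
on homogeneous elements. This does not increase $A$, by (\ref{val.say}.3)
applied to $\psi(\sum p_k)=\sum p_kT^k$ with $T$ of value 0. Now
$\bar u(t_i)\geq u(t_i)$ for $i<j$. Together with (\ref{val.say}.1) this
gives $\beta_j(u)\geq\beta_{j-1}(\bar u)\geq 0$.

On $B$ we have $A(\eta)=\alpha+c\lambda$ by adjunction, and
$\sigma(\eta)=\sigma(w_\lambda)$. Hence $\beta_c(\eta)=0$ by
(\ref{opt.say}.2) and (\ref{amb.say}.2). The part of $B$ of $\eta$-weight
0 is $\C[Z]$. So if $u$ is as in the statement, then for $s\gg 0$ the
valuation $u+s\eta$ is nonnegative on generators of $B$. Thus
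$$
A(u)-\rho\,\sigma(u)\geq\beta_c(u)=\beta_c(u+s\eta)\geq 0.\qed
$$

\begin{say}[Proof of (\ref{KE.thm})]{\ }\label{KE.pf}

Suppose first that every $\lambda>\alpha$ is admissible. The stability
threshold of a toric variety is computed by its invariant prime divisors
\cite[\S 7]{bj}, which gives $\delta(\PP,\OO(1))=(n+c+1)a_0$. That is,
$a_0\,\sigma(w_\lambda)\leq A(w_\lambda)$. Letting $\lambda\to\alpha$ in
(\ref{amb.say}.1--2) and using (\ref{opt.say}.1--2), we get the
contradiction
$$
a_0\,\sigma(v)<(c+1)\alpha=(c+1)\rho\,\sigma(v)\leq a_0\,\sigma(v).
$$

So there is a smallest admissible $\lambda$, and $\lambda>\alpha$. We work
with the corresponding ring $B$. By (\ref{amb.say}.3), the set $J$ of
those $j$ for which $\partial_j$ does not preserve $B$ is not empty.

Next we find the limits of the translations. In the \'etale coordinates of
(\ref{amb.say}),
$$
\frac{\partial}{\partial x_i}=
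\sum_j\frac{\partial f_j}{\partial x_i}\,\partial_j+\xi_i,
$$
where $\xi_i$ acts on the Taylor coefficients as a derivation of
$R[\Delta^{-1}]$. By (\ref{opt.say}.4), $\xi_i$ lowers $w_\lambda$ by at
most $\alpha<\lambda$. Let $h_{ij}\in\C[Z]$ be the restriction of
$\partial f_j/\partial x_i$ to $Z$. Then $\partial/\partial x_i$ induces
the derivation $\sum_jh_{ij}\partial_j$ of $B$. We drop the terms which
preserve $B$ on their own, and conclude that
$$
\theta_i=\sum_{j\in J}h_{ij}\partial_j
$$
is a derivation of $B$. It has degree $-a_i$ and $\eta$-weight $-\lambda$,
and it kills $\C[Z]$.

Pick $k\in J$ with $d_k$ minimal. As $B$ is normal, $\partial_k$ has a
pole along some prime divisor $\Gamma\subset\spec B$. This divisor is
invariant for both gradings. Set $u=\ord_\Gamma$.

Let $h\in\C[Z]$ be nonzero and homogeneous of positive degree. By quasi
smoothness, the matrix $(h_{ij})$ has rank $c$ at every point of $Z$
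except the vertex. So we can write
$$
\partial_k=\sum_i\phi_i\theta_i,\qtq{where}
\phi_i\in\C[Z][h^{-1}],\quad\deg\phi_i=a_i-d_k.
\eqno{(\ref{KE.pf}.1)}
$$
In particular every such $h$ vanishes on $\Gamma$. Let $\omega>0$ be the
minimum of $u(h)/\deg h$; it is attained by one of the coordinates. By
(\ref{KE.thm}.1), $\C[Z]$ is integral over the subring generated by the
coordinates of weight $\leq b$, hence $\omega\geq 1/b$. Both alternatives
in (\ref{KE.thm}.2) now give
$$
u(h_{ij})\geq 2\qtq{for all $i,j$.}
\eqno{(\ref{KE.pf}.2)}
$$

Apply (\ref{KE.pf}.1) with an $h$ which attains $\omega$. Then
$u(\phi_i)\geq\omega(a_i-d_k)$. Since $\partial_k$ has a pole, there is an
$i$ such that $\theta_i\neq 0$ and its order of vanishing $\ell$ along
$\Gamma$ satisfies $\ell\leq\omega(d_k-a_i)-1$. On the other hand, by the
choice of $k$,
$$
s:=\min_{j\in J}u(h_{ij})\geq\min_{j\in J}\omega(d_j-a_i)
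=\omega(d_k-a_i).
$$
Thus $s>\ell$, and we can apply (\ref{spread.prop}) to $\theta_i$. The
resulting valuation $u'$ is homogeneous for both gradings. It agrees with
$u$ on $\C[Z]$, and $u'(t_j)\geq 0$ for all $j$ by the choice of $s$.
So (\ref{adj.prop}) gives
$$
0\leq A(u')-\rho\,\sigma(u')\leq 1-(s-\ell)(1-\rho\tau)-\rho\,\sigma(u).
$$
Here $\sigma(u)>0$ and $\rho\tau\leq\rho/a_0\leq\frac12$. Hence the right
hand side is negative if $s-\ell\geq 2$. If $s-\ell=1$ then it equals
$\rho(\tau-\sigma(u))$. In this case $\ell\geq 1$ by (\ref{KE.pf}.2), so
it is again negative by (\ref{spread.prop}). This contradiction completes
the proof.\qed
\end{say}

We turn to the topology. The following computation is in the spirit of
those in \cite{kol}, but here the torsion comes from isolated points
instead of branch curves.

\begin{prop}\label{tors.prop}
Let $X$ be as in (\ref{wci.defn}) with $n\geq 3$ odd. Assume that the
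circle action on $L$ is free outside finitely many orbits, whose
stabilizers have orders $\nu_1,\dots,\nu_s$. Let $M$ be the least common
multiple of the $\nu_i$, and assume that
$M\prod d_j=\prod a_i$. Then
$$
\operatorname{Tors}H_n(L,\Z)\cong
\bigl(\Z/\nu_1\oplus\cdots\oplus\Z/\nu_s\bigr)\big/\Z\cdot(1,\dots,1).
$$
\end{prop}

Proof. Write $n=2k-1$. Let $H^*_T$ denote integral equivariant cohomology
for the circle, with $H^*_T(\mathrm{pt})=\Z[\chi]$. Let $O\subset L$ be
the union of the nonfree orbits and $X^0\subset X$ the image of
$L\setminus O$. Since $O$ has real codimension $2n$, $L\setminus O$ is
also $(n-1)$-connected. Thus $X^0$ has the homology of $\C\PP^\infty$ in
degrees $\leq n-1$. By Poincar\'e duality
$$
H^i_T(L,O)=H^i_c(X^0)=H_{2n-i}(X^0).
$$
So $H^{n+2}_T(L,O)=0$, and $H^{n+1}_T(L,O)\cong\Z$ by integration against
$\chi^{k-1}$. Furthermore $H^n_T(O)=0$ and
$H^{n+1}_T(O)=\bigoplus\Z/\nu_i$. We get an exact sequence
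$$
0\to\Z\to H^{n+1}_T(L)\to\textstyle\bigoplus_i\Z/\nu_i\to 0
$$
in which $\chi^k$ maps to $(1,\dots,1)$. The class $M\chi^k$ lies in the
subgroup $\Z$, where it equals $M\cdot\OO_X(1)^n=M\prod d_j/\prod a_i=1$.
Hence $H^{n+1}_T(L)/\Z\chi^k$ is the group in the statement.

As $L$ is $(n-1)$-connected, $H^{n-1}_T(L)=\Z\chi^{k-1}$, and $H^n_T(L)$
is torsion free by the universal coefficient theorem. The Gysin sequence
$$
H^{n-1}_T(L)\stackrel{\chi}{\to}H^{n+1}_T(L)\to H^{n+1}(L)\to H^n_T(L)
$$
now identifies our finite group with the torsion of
$H^{n+1}(L)\cong H_n(L)$.\qed

\begin{say}[Proof of (\ref{main.thm})]{\ }\label{main.pf}

Write
$$
G=(\Z/m_1)^{r_1}\oplus\cdots\oplus(\Z/m_c)^{r_c},
$$
where $r_j\geq 1$, $\sum r_j=r$ and $m_1=m$. With $m_{c+1}=1$, the ratios
$e_j=m_j/m_{j+1}$ are integers $\geq 2$. Let $q>1$ be an integer with
$q\equiv 1\bmod m$, to be chosen later, and put $D=qm^2$.

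We first construct a surface singularity. Choose distinct nonzero numbers
$\gamma_{j\ell}$, and in the variables $z_0,\dots,z_{c+1}$ set
$$
Q_j=\prod_{\ell=1}^{r_j}\bigl(z_0^q-\gamma_{j\ell}z_1^m\bigr),\qquad
E_j=z_jQ_j+z_{j+1}^{e_j}\qquad(1\leq j\leq c).
$$
(These resemble the splice type equations of \cite{nw}.) Then $E_j$ is
homogeneous of degree $d_j$ for the weights $w_j=\deg z_j$ given by
$$
w_0=m^2,\qquad w_1=qm,\qquad d_j=w_j+r_jD,\qquad w_{j+1}=d_j/e_j.
$$
For $j\geq 1$ we have $w_j=m_ju_j$, where $u_1=q$ and
$u_{j+1}=u_j+r_jD/m_j$. So the weights are integers,
$$
u_j\equiv 1\bmod m\qtq{and} q\mid u_j.
\eqno{(\ref{main.pf}.1)}
$$

Let $\Sigma=(E_1=\dots=E_c=0)$. It is finite over the $(z_0,z_1)$-plane,
so it is a complete intersection surface. Apart from the origin, it has
three kinds of points.
\begin{enumerate}
\item[(a)] $z_1=0$. This is the $z_0$-axis. Along it $dE_j=Q_j\,dz_j$ with
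$Q_j\neq 0$, so $\Sigma$ is smooth. It is one orbit, whose stabilizer has
order $m^2$.

\item[(b)] $z_1\neq 0$ and $Q_k=0$ for some $k$, which is then unique.
Here $z_0,\dots,z_k$ are nonzero and the other coordinates vanish. We have
$dE_k=z_k\,dQ_k\neq 0$, and $dE_j=Q_j\,dz_j$ for $j>k$. For $j<k$ the last
differential occurring in $dE_j$ is $dz_{j+1}$. So $\Sigma$ is smooth. By
(\ref{main.pf}.1) the stabilizer has order $\gcd(w_0,\dots,w_k)=m_k$.

Each of the $r_k$ factors of $Q_k$ defines one orbit in the plane, with
stabilizer of order $m$. Over a point of this orbit there are
$e_1\cdots e_{k-1}=m/m_k$ points of $\Sigma$, and the stabilizer permutes
them transitively. Thus we get exactly $r_k$ orbits.

\item[(c)] $z_1\neq 0$ and all $Q_j\neq 0$. Then $z_2,\dots,z_{c+1}$ are
nonzero and $\Sigma$ is \'etale over the plane. If $z_0\neq 0$, the
stabilizer is trivial. If $z_0=0$, it has order
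$\gcd(w_1,\dots,w_{c+1})=q$. The $m$ points over $(0,1)$ are permuted
transitively by the stabilizer of $(0,1)$, which has order $qm$. So
$(z_0=0)$ is a single orbit.
\end{enumerate}

Now add variables $y_1,\dots,y_{n-1}$ of weight 1, and let $X$ be defined
by
$$
f_j=E_j(z)+P_j(y)\qquad(1\leq j\leq c),
$$
where $P_j$ is a general form of degree $d_j$. The cone over $X$ is smooth
at the nonzero points of $(y=0)$ because $\Sigma$ is, and it is smooth
elsewhere by Bertini's theorem. The action is free where $y\neq 0$. So $X$
is quasi smooth and well formed of dimension $n$, and its nonfree orbits
are those found in (a--c). The least common multiple of the orders of
their stabilizers is $qm^2$, and
$$
\frac{d_1\cdots d_c}{w_0\cdots w_{c+1}}=\frac{e_1\cdots e_c}{w_0w_1}
=\frac1{qm^2}.
$$
Thus (\ref{tors.prop}) applies. Since $(1,1)$ generates
$\Z/m^2\oplus\Z/q$ and its order kills $G$,
$$
\operatorname{Tors}H_n(L,\Z)\cong
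\bigl(\Z/m^2\oplus\Z/q\oplus G\bigr)\big/\Z\cdot(1,\dots,1)\cong G.
$$

It remains to check the assumptions of (\ref{KE.thm}). Take $b=qm$. The
coordinates $z_0,z_1,y_i$ have weight $\leq b$ and no common zero on $X$.
Note that $D\geq 2b$. The variables occurring in $f_j$ are the $y_i$ and
$z_0,z_1,z_j,z_{j+1}$. The corresponding partial derivatives have degrees
$$
d_j-1,\quad d_j-w_0,\quad d_j-w_1,\quad r_jD,\quad d_j(1-1/e_j).
$$
These all exceed $b$, since $d_j>D$.

Finally we choose $q$. The index of $X$ is
$$
I=n-1+w_0+w_{c+1}-rD=n-1+m^2-\kappa q,
$$
where $\kappa=rm^2-1-\sum_jr_jm^2/m_j$ is an integer with
$1\leq\kappa<rm^2$. If $n\geq r(r+1)m^3$ then $q=m+1$ gives $I>0$. Take the
largest $q\equiv 1\bmod m$ for which $I>0$. Then $I\leq\kappa m$, hence
$$
(c+1)I<(r+1)rm^3\leq n.
$$
By (\ref{KE.thm}) and (\ref{known.thm}.1), $L$ is Sasakian--Einstein.

The rows of the table correspond to $q=5,3,4,5,9$. In all of them $I=1$
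and $c\leq n$, so the same argument applies.\qed
\end{say}

\end{document}
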